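\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hyperfootnotes=false]{hyperref}
\usepackage{float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cS{\mathcal S}

\begin{document}

\baselineskip=16pt

\title{On large sets with few distances in finite quadratic spaces of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 52C10. Secondary 51E20, 05C69, 11T24.}}

\begin{abstract}
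We give two constructions for the Erd\H{o}s--Falconer distance problem in $\F_q^d$, $q$ odd, $d$ even. For $q = s^{3^n}$ and any non-degenerate quadratic form, we obtain sets of $q^{d/2+3^{-n}}$ points determining at most $(1+3/s)2^{-n}q$ distances. Hence there is no $c>0$ for which $d/2$ is the threshold exponent for determining $cq$ distances. In particular the conjecture of Iosevich and Rudnev, that $Cq^{d/2}$ points determine $cq$ distances, fails in every even dimension, even if $C$ is replaced by an arbitrary factor $q^{o(1)}$. For $q$ a square and an elliptic form, we obtain sets of $q^{(d+1)/2}$ points missing any prescribed non-zero distance, which is best possible up to a factor $2$.
\end{abstract}

\section{Introduction}

Let $q$ be an odd prime power and let $Q$ be a non-degenerate quadratic form on $\F_q^d$. The {\em distance} between two points $x, y$ is $Q(x-y)$, and the {\em distance set} of a non-empty set $\cE \subseteq \F_q^d$ is
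\begin{align*}
\Delta_Q(\cE) = \{Q(x-y) \mid x, y \in \cE\}.
\end{align*}
The {\em Erd\H{o}s--Falconer problem} asks how large $\cE$ has to be in order to determine a positive proportion of the elements of $\F_q$, or all of them. For $0 < c \le 1$, let $\tau(d,c)$ be the infimum of the real numbers $\tau$ with the following property: if $q$ is odd and large enough and $Q = X_1^2 + \dots + X_d^2$, then every set $\cE$ of at least $q^\tau$ points satisfies $|\Delta_Q(\cE)| \ge cq$. For $d$ even, we write $\tau^+(d,c)$ and $\tau^-(d,c)$ for the corresponding exponents when $Q$ is hyperbolic and elliptic, respectively.

Iosevich and Rudnev \cite{IR} proved that $\tau(d,1) \le (d+1)/2$, and their argument applies to every $Q$. If $d$ is odd, this exponent cannot be lowered \cite{HIKR}. We are concerned with $d$ even, where two questions have been left open. The first is the conjecture of Iosevich and Rudnev that, for suitable positive constants $C$ and $c$, any $Cq^{d/2}$ points determine at least $cq$ distances; see \cite{IR}, \cite[Conjecture 1.1]{K} and \cite{CL}. In the plane, the exponent $3/2$ for a positive proportion of the distances has been lowered to $4/3$ in \cite{CEHIK, BHIPR}, and to $5/4$ over prime fields in \cite{MPPRS}. The second question is whether $(d+1)/2$ is the right exponent for determining all distances. Examples are scarce for both questions. To our knowledge the only one exceeding the exponent $d/2$ is due to Murphy and Petridis \cite{MP}. It consists of $q^{4/3}$ points of $\F_q^2$ determining about $q/2$ distances, and it extends to $q^{d/2+1/3}$ points of $\F_q^d$. It says nothing about proportions $c \le 1/2$.

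Some care is needed in reading the conjecture. By the classical example of Erd\H{o}s \cite{E}, a square grid of about $Cp$ points in $\F_p^2$, $p$ prime, determines $O(Cp/\sqrt{\log p})$ distances. So a logarithmic factor has to be allowed in any case, and the substance of the conjecture is its claim about the exponent, namely that $\tau(d,c) = d/2$ for some $c > 0$. This is the claim that we disprove.

Our use of a subfield in Section~\ref{all} was suggested by the construction of partial ovoids of polar spaces by Ceria, De Beule, Pavese and Smaldore \cite{CDPS}. They split the equation describing a forbidden pair of points into its components over a subfield. In their construction for $\mathcal W(3,q)$, the components force a chosen non-cube to be a cube. In their tangent-sets, the components force the pair into a single Baer subgeometry, where a smaller example rules it out, so that small examples lift to large ones. Our treatment of $Q(x-y)$ is similar, with a non-square in place of the non-cube. Subfields and non-squares were also used to find large cocliques of polarity graphs in \cite{MW, PTT}.

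In Section~\ref{all} we consider sets missing a distance. If $q$ is an odd square, $Q$ is elliptic and $t \ne 0$, we exhibit a set of $q^{(d+1)/2}$ points, no two of which are at distance $t$. Therefore $\tau^-(d,1) = (d+1)/2$ for every even $d$. This also determines, up to a factor $2$, the independence number and the chromatic number of the corresponding finite Euclidean graphs.

In Section~\ref{few} we introduce the {\em cubic lift} of a subset of $\F_r^2$. It is a subset of $\F_{r^3}^2$ having the same ratio between the number of points and the order of the field, whereas the proportion of distances is essentially halved. The lift of the whole plane is, in essence, the example of \cite{MP}. By lifting $n$ times we get, for $q = s^{3^n}$, sets of $q^{d/2+3^{-n}}$ points of $\F_q^d$ with at most $(1+3/s)2^{-n}q$ distances. It follows that
\begin{align*}
\tau(d,c) \ge \frac{d}{2} + \frac{1}{3}\, c^{\log_2 3} > \frac{d}{2} \quad \mbox{ for every even } d \mbox{ and every } 0 < c \le 1.
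\end{align*}
The resulting bounds are collected in Table~\ref{Tab1} and Table~\ref{Tab2}, the new ones in bold.

Our results have three limitations. We do not decide the weaker form of the conjecture in which $c$ may depend on the exponent, that is, whether $\tau(d,c) \to d/2$ as $c \to 0$. Over a field of square order the sum of an even number of squares is hyperbolic, so Section~\ref{all} settles the second question for elliptic forms only. Finally, neither construction applies to prime fields.

\begin{table}[H]
\centering
\begin{tabular}{c||c|c}
 & lower bound & upper bound \\
\hline
\hline
$1/2 < c < 1$ & $d/2+1/3$ \cite{MP} & $(d+1)/2$ \cite{IR} \\
\hline
$2^{-n} < c \le 2^{1-n}$, & {\boldmath $d/2+3^{-n}$} & $(d+1)/2$ \cite{IR}; \\
$n \ge 2$ & (previously $d/2$) & $4/3$, $d = 2$, $c$ small \cite{CEHIK, BHIPR} \\
\hline
\end{tabular}
\caption{\label{Tab1}The exponent $\tau(d,c)$ for a proportion $c$ of the distances, $d$ even.}
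\end{table}

\begin{table}[H]
\centering
\begin{tabular}{c||c|c}
 & lower bound & upper bound \\
\hline
\hline
$\tau(d,1)$, $\tau^+(d,1)$ & $d/2+1/3$ \cite{MP} & $(d+1)/2$ \cite{IR} \\
\hline
$\tau^-(d,1)$ & {\boldmath $(d+1)/2$} & $(d+1)/2$ \cite{IR, BST} \\
\hline
\end{tabular}
\caption{\label{Tab2}The exponents for all the distances, $d$ even.}
\end{table}

\section{Preliminaries}\label{pre}

Throughout the paper $q$ is odd and $d = 2m \ge 2$. The bilinear form associated with $Q$ is $B(x,y) = (Q(x+y)-Q(x)-Q(y))/2$. Every non-degenerate quadratic form on $\F_q^d$ is equivalent, under a linear change of coordinates, to
\begin{align*}
Q_\nu = X_1X_2 + \dots + X_{d-3}X_{d-2} + X_{d-1}^2 - \nu X_d^2
\end{align*}
for some $\nu \in \F_q \setminus \{0\}$. The form is {\em hyperbolic} if $\nu$ is a square and {\em elliptic} otherwise. Two forms of the same type are equivalent, and multiplication by a non-zero scalar preserves the type. The sum of $d$ squares is elliptic exactly when $d \equiv 2 \pmod 4$ and $q \equiv 3 \pmod 4$. We denote by $N_\nu$ the binary form $Z_1^2 - \nu Z_2^2$.

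Let $s$ be an odd prime power. Every element of $\F_s$ is a square in $\F_{s^2}$, whereas a non-square of $\F_s$ remains a non-square in every extension of odd degree. A non-zero element $a \in \F_{s^2}$ is a square if and only if $a^{s+1}$ is a square in $\F_s$.

We need two estimates of Weil \cite[Theorems 5.41 and 5.45]{LN}. Let $\chi$ be the quadratic character and $\psi$ a non-trivial additive character of $\F_q$. If $f \in \F_q[U]$ is monic of degree $e \ge 1$ without repeated roots, and $b, b' \in \F_q$ are not both zero, then
\begin{align}
\Big| \sum_{u \in \F_q} \chi(f(u)) \Big| \le (e-1)\sqrt q, \qquad \Big| \sum_{a \in \F_q \setminus \{0\}} \psi(ba + b'a^{-1}) \Big| \le 2\sqrt q. \label{weil}
\end{align}

The passage from the plane to higher dimensions is made by adding a totally singular subspace, a device already used in \cite{HIKR}. For a non-empty set $\cS \subseteq \F_q^2$, the {\em cone} over $\cS$ is
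\begin{align*}
\cC(\cS) = \{(x_1, 0, x_3, 0, \dots, x_{d-3}, 0, z_1, z_2) \mid x_1, x_3, \dots, x_{d-3} \in \F_q, \; (z_1,z_2) \in \cS\} \subseteq \F_q^d.
\end{align*}

\begin{lemma}\label{cone}
The cone $\cC(\cS)$ has $q^{m-1}|\cS|$ points and $\Delta_{Q_\nu}(\cC(\cS)) = \Delta_{N_\nu}(\cS)$. If $\cS$ is a subspace over a subfield of $\F_q$, then so is $\cC(\cS)$.
\end{lemma}
\begin{proof}
The coordinates $X_2, X_4, \dots, X_{d-2}$ vanish on the difference of two points of $\cC(\cS)$. Hence $Q_\nu$ takes on this difference the value that $N_\nu$ takes on its last two coordinates. The other statements are clear.
\end{proof}

For $t \in \F_q \setminus \{0\}$, the {\em finite Euclidean graph} $\Gamma(Q,t)$ has vertex set $\F_q^d$, two vertices being adjacent if they are at distance $t$. Its cocliques are the sets missing the distance $t$. The following bound is known \cite{IR, MMST, BST}. We include the short proof, since we need it for both types of form.

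\begin{lemma}\label{upper}
A coclique of $\Gamma(Q,t)$ has fewer than $2q^{(d+1)/2}$ points.
\end{lemma}
\begin{proof}
Put $\eta = 1$ if $Q$ is hyperbolic and $\eta = -1$ if $Q$ is elliptic. For $a \ne 0$ we have $\sum_x \psi(aQ(x)) = \eta q^m$. Indeed, each hyperbolic plane contributes a factor $q$, and the norm form of $\F_{q^2}$ over $\F_q$ contributes a factor $-q$. The eigenvalues of the Cayley graph $\Gamma(Q,t)$ are
\begin{align*}
\lambda_y = \sum_{Q(x) = t} \psi(2B(x,y)) = \frac1q \sum_{a \in \F_q} \psi(-at) \sum_{x \in \F_q^d} \psi(aQ(x) + 2B(x,y)), \quad y \in \F_q^d.
\end{align*}
By completing the square, the valency is $\lambda_0 = q^{d-1} - \eta q^{m-1}$ and, for $y \ne 0$,
\begin{align*}
\lambda_y = \eta q^{m-1} \sum_{a \ne 0} \psi(-ta - Q(y)a^{-1}).
\end{align*}
Thus $|\lambda_y| \le \lambda = 2q^{(d-1)/2}$ by \eqref{weil}. By the Hoffman bound \cite[Theorem 3.5.2]{BH}, a coclique has at most $q^d\lambda/(\lambda_0+\lambda)$ points, and $\lambda_0 + \lambda > q^{d-1}$.
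\end{proof}

\section{Sets missing a prescribed distance}\label{all}

\subsection{The elliptic plane, $q$ an odd square}

Assume that $q = s^2$. Fix a non-square $\nu$ of $\F_q$ and a non-square $D$ of $\F_s$. Let
\begin{align*}
\cS = \F_s \times \F_q \subset \F_q^2.
\end{align*}
This is an $\F_s$-subspace with $q^{3/2}$ points, so its distances are the values taken on it by $N_\nu$. The two components of $N_\nu$ over $\F_s$ span a pencil of quadrics. The next lemma says that one member of the pencil meets $\cS$ only in the Baer subline $\F_s \times \{0\}$.

\begin{lemma}\label{baer}
If $z = (z_1,z_2) \in \cS$ and $N_\nu(z) \in \F_s$, then $z_2 = 0$.
\end{lemma}
\begin{proof}
The element $\nu z_2^2 = z_1^2 - N_\nu(z)$ belongs to $\F_s$ and is therefore a square in $\F_q$. Since $\nu$ is not a square in $\F_q$, we get $z_2 = 0$.
\end{proof}

\begin{prop}\label{plane}
The set $\cS$ is a coclique of $\Gamma(N_\nu, D)$ of size $q^{3/2}$.
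\end{prop}
\begin{proof}
Suppose that two points of $\cS$ are at distance $D$ and let $z \in \cS$ be their difference. By Lemma~\ref{baer} we have $z_2 = 0$. Hence $D = z_1^2$ with $z_1 \in \F_s$, contrary to the choice of $D$.
\end{proof}

\begin{lemma}\label{maximal}
If $s \ge 11$, then every point of $\F_q^2 \setminus \cS$ is at distance $D$ from some point of $\cS$.
\end{lemma}
\begin{proof}
Let $z = (z_1,z_2)$, with $z_1 \notin \F_s$, and put $g(U) = (U-z_1)^2 - D$. The point $(u,x) \in \cS$ is at distance $D$ from $z$ if and only if $g(u) = \nu(x-z_2)^2$. As $x$ ranges over $\F_q$, it suffices to find $u \in \F_s$ such that $g(u)$ is zero or a non-square of $\F_q$. So we may assume that $g$ has no root in $\F_s$.

Let $\delta \in \F_q$ with $\delta^2 = D$, so that $\delta^s = -\delta$. The roots of $g$ are $z_1 \pm \delta$. Neither of them is fixed by the map $a \mapsto a^s$, and they are not interchanged by it, because $z_1^s \ne z_1$. Hence
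\begin{align*}
f(U) = \left((U-z_1)^2 - D\right)\left((U-z_1^s)^2 - D\right) \in \F_s[U]
\end{align*}
has four distinct roots, none of them in $\F_s$. By \eqref{weil}, applied over $\F_s$, the sum of the quadratic characters of the $s$ non-zero values $f(u)$, $u \in \F_s$, is at most $3\sqrt s < s$. Therefore $f(u) = g(u)^{s+1}$ is a non-square of $\F_s$ for some $u \in \F_s$, and then $g(u)$ is a non-square of $\F_q$.
\end{proof}

\subsection{Elliptic spaces of even dimension, $q$ an odd square}

\begin{theorem}\label{elliptic}
Let $q = s^2$ be odd, let $d$ be even, let $Q$ be an elliptic form on $\F_q^d$ and let $t \in \F_q \setminus \{0\}$. Then there is an $\F_s$-subspace $\cE$ of $\F_q^d$ such that
\begin{align*}
|\cE| = q^{(d+1)/2}, \qquad t \notin \Delta_Q(\cE).
\end{align*}
Moreover, if $s \ge 11$, then $\cE$ is a maximal coclique of $\Gamma(Q,t)$.
\end{theorem}
\begin{proof}
The form $Dt^{-1}Q$ is elliptic and $\Gamma(Q,t) = \Gamma(Dt^{-1}Q, D)$. Hence we may assume that $Q = Q_\nu$ and $t = D$. By Lemma~\ref{cone} and Proposition~\ref{plane}, the cone $\cE = \cC(\cS)$ is an $\F_s$-subspace of size $q^{m-1}q^{3/2} = q^{(d+1)/2}$ missing the distance $D$.

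Now let $s \ge 11$ and $y \notin \cE$. Suppose first that $y_{2i} \ne 0$ for some $i$ with $1 \le i \le m-1$. For $x \in \cE$, the distance $Q_\nu(y-x)$ is then a non-constant affine function of the free coordinate $x_{2i-1}$, and so it takes the value $D$. Otherwise $(y_{d-1}, y_d) \notin \cS$, the distance $Q_\nu(y-x)$ depends only on the last two coordinates, and Lemma~\ref{maximal} applies.
\end{proof}

\begin{cor}\label{graphs}
Let $d$ be even.
\begin{itemize}
\item $\tau^-(d,1) = (d+1)/2$.
\item If $q$ is an odd square, $Q$ is elliptic and $t \ne 0$, then the independence number of $\Gamma(Q,t)$ lies between $q^{(d+1)/2}$ and $2q^{(d+1)/2}$, and its chromatic number lies between $\frac12 q^{(d-1)/2}$ and $q^{(d-1)/2}$.
\end{itemize}
\end{cor}
\begin{proof}
The first statement and the bounds on the independence number follow from Theorem~\ref{elliptic} and Lemma~\ref{upper}. The $q^{(d-1)/2}$ cosets of $\cE$ are cocliques and partition $\F_q^d$. On the other hand, by Lemma~\ref{upper}, a partition into cocliques has more than $\frac12 q^{(d-1)/2}$ parts.
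\end{proof}

\begin{remark}
The type of the form is essential in Lemma~\ref{baer}. If $\nu = 1$, then $\cS$ contains the Baer subplane $\F_s^2$, which determines every element of $\F_s$ as a distance. In particular Theorem~\ref{elliptic} applies to $X_1^2 + \dots + X_{d-1}^2 + \nu X_d^2$, $\nu$ a non-square, but not to the sum of $d$ squares.
\end{remark}

\begin{prob}
Decide whether $\tau^+(d,1)$ is smaller than $(d+1)/2$.
\end{prob}

\section{Sets determining few distances}\label{few}

In this section a small example is again placed in one component over a subfield, but the extension is cubic and the remaining coordinates are left free. A quadratic character then excludes about half of the possible distances. Since the example to be lifted is arbitrary, the step can be repeated.

\subsection{Cubic lifts of subsets of $\F_r^2$}

Let $r$ be an odd prime power and fix $\xi \in \F_{r^3} \setminus \F_r$, so that $1, \xi, \xi^2$ is a basis of $\F_{r^3}$ over $\F_r$.

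\begin{defin}
The {\bf cubic lift} of a non-empty set $\cS \subseteq \F_r^2$ is
\begin{align*}
\cL(\cS) = \{u + \xi v \mid u \in \F_r^2, \; v \in \cS\} \subseteq \F_{r^3}^2.
\end{align*}
\end{defin}

A binary form with coefficients in $\F_r$ will also be regarded as a form on $\F_{r^3}^2$.

\begin{lemma}\label{lift}
Let $N$ be a non-degenerate binary quadratic form over $\F_r$ and let $\cS \subseteq \F_r^2$ be non-empty. Then
\begin{align*}
\frac{|\cL(\cS)|}{r^3} = \frac{|\cS|}{r}, \qquad \frac{|\Delta_N(\cL(\cS))|}{r^3} \le \frac12 \cdot \frac{|\Delta_N(\cS)|}{r} + \frac1r.
\end{align*}
\end{lemma}
\begin{proof}
Since $1$ and $\xi$ are linearly independent over $\F_r$, we have $|\cL(\cS)| = r^2|\cS|$. The difference of two points of $\cL(\cS)$ has the form $u + \xi v$, where $u \in \F_r^2$ and $v$ is a difference of two points of $\cS$. Let $B$ be the bilinear form associated with $N$. Then
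\begin{align*}
N(u + \xi v) = a_0 + 2a_1\xi + a_2\xi^2, \qquad a_0 = N(u), \quad a_1 = B(u,v), \quad a_2 = N(v),
\end{align*}
with $a_0, a_1 \in \F_r$ and $a_2 \in \Delta_N(\cS)$. Let $\kappa \in \F_r \setminus \{0\}$ be the determinant of the matrix of $B$ in the standard basis. By computing the Gram determinant of $u$ and $v$, we find
\begin{align}
a_0a_2 - a_1^2 = \kappa\,(u_1v_2 - u_2v_1)^2. \label{gram}
\end{align}
Fix $a_2 \ne 0$. There are $r$ possibilities for $a_1$ and $(r+1)/2$ possibilities for the right hand side of \eqref{gram}, and together they determine $a_0$. For $a_2 = 0$ there are at most $r^2$ pairs $(a_0,a_1)$. As $0 \in \Delta_N(\cS)$ and $|\Delta_N(\cS)| \le r$, we obtain
\begin{align*}
|\Delta_N(\cL(\cS))| \le \left(|\Delta_N(\cS)| - 1\right)\frac{r(r+1)}{2} + r^2 \le \frac{r^2}{2}\,|\Delta_N(\cS)| + r^2.
\end{align*}
It remains to divide by $r^3$.
\end{proof}

Let $s$ be an odd prime power. For $i \ge 0$, put $r_i = s^{3^i}$ and choose $\xi_i \in \F_{r_{i+1}} \setminus \F_{r_i}$. Define $\F_s$-subspaces $A_i$ of $\F_{r_i}$ by
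\begin{align*}
A_0 = \F_s, \qquad A_{i+1} = \F_{r_i} + \xi_i A_i.
\end{align*}
Then $A_{i+1} \times A_{i+1}$ is the cubic lift of $A_i \times A_i$ with respect to $\xi_i$.

\begin{prop}\label{tower}
Let $n \ge 1$ and $q = s^{3^n}$. Then $|A_n \times A_n| = sq$ and, for every non-degenerate binary quadratic form $N$ over $\F_s$,
\begin{align*}
|\Delta_N(A_n \times A_n)| \le \left(1 + \frac3s\right)\frac{q}{2^n}.
\end{align*}
\end{prop}
\begin{proof}
By Lemma~\ref{lift}, the ratio $|A_i \times A_i|/r_i$ does not depend on $i$, and it equals $s$ for $i = 0$. Put $\rho_i = |\Delta_N(A_i \times A_i)|/r_i$. Then $\rho_0 \le 1$ and the same lemma gives
\begin{align*}
2^{i+1}\rho_{i+1} \le 2^i\rho_i + 2^{i+1}s^{-3^i}.
\end{align*}
Since $3^i \ge 2i+1$ and $s \ge 3$, we have $s^{-3^i} \le 9^{-i}s^{-1}$. Summing over $i = 0, \dots, n-1$, we get
\begin{align*}
2^n\rho_n \le 1 + \frac2s \sum_{i \ge 0} \left(\frac29\right)^i = 1 + \frac{18}{7s} < 1 + \frac3s,
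\end{align*}
as required.
\end{proof}

\begin{remark}
The choice $N = Z_1Z_2$ has a sum-product interpretation. The additive subgroup $A_n$ of $\F_q$ has $\sqrt{sq} = q^{(1+3^{-n})/2}$ elements, whereas the products of two of its elements take at most $(1+3/s)2^{-n}q$ values.
\end{remark}

\subsection{Sets of $\F_q^d$ from iterated cubic lifts, $d$ even}

\begin{theorem}\label{main}
Let $s$ be an odd prime power, let $n \ge 1$ and $q = s^{3^n}$. Let $d$ be even and let $Q$ be any non-degenerate quadratic form on $\F_q^d$. Then there is an $\F_s$-subspace $\cE$ of $\F_q^d$ such that
\begin{align*}
|\cE| = sq^{d/2} = q^{d/2 + 3^{-n}}, \qquad |\Delta_Q(\cE)| \le \left(1 + \frac3s\right)\frac{q}{2^n}.
\end{align*}
\end{theorem}
\begin{proof}
The degree of $\F_q$ over $\F_s$ is odd, so $\F_s$ contains both non-zero squares and non-squares of $\F_q$. Hence, whatever the type of $Q$, we may assume that $Q = Q_\nu$ with $\nu \in \F_s \setminus \{0\}$. Take $\cE = \cC(A_n \times A_n)$ and apply Lemma~\ref{cone} and Proposition~\ref{tower}, with $N = N_\nu$.
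\end{proof}

The consequences for the conjecture of Iosevich and Rudnev are listed below.

\begin{cor}\label{conj}
Let $d$ be even.
\begin{itemize}
\item If $2^{-n} < c \le 1$, then each of $\tau(d,c)$, $\tau^+(d,c)$, $\tau^-(d,c)$ is at least $d/2 + 3^{-n}$. In particular each of them is at least $d/2 + \frac13 c^{\log_2 3}$ for every $0 < c \le 1$.
\item Let $\omega$ be a positive function with $\omega(q) = q^{o(1)}$. For infinitely many odd $q$ there are sets of at least $\omega(q)\,q^{d/2}$ points of $\F_q^d$ determining $o(q)$ distances with respect to $X_1^2 + \dots + X_d^2$.
\item If $q = 3^{3^n}$, $n \ge 1$, there are sets of $3q^{d/2}$ points of $\F_q^d$ determining at most $2q/(\log_3 q)^{\log_3 2}$ distances with respect to $X_1^2 + \dots + X_d^2$.
\end{itemize}
\end{cor}
\begin{proof}
For the first statement, fix $n$ with $2^{-n} < c$. For all large $s$ we have $(1+3/s)2^{-n} < c$, so the set of Theorem~\ref{main} has $q^{d/2+3^{-n}}$ points and fewer than $cq$ distances. The least admissible $n$ satisfies $2^{1-n} \ge c$, and therefore $3^{-n} \ge \frac13 c^{\log_2 3}$.

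For the second statement, choose for each $n$ an odd prime power $s$ so large that $q = s^{3^n}$ satisfies $\omega(q) \le q^{3^{-n}}$. The set of Theorem~\ref{main} then has at least $\omega(q)\,q^{d/2}$ points and at most $2^{1-n}q$ distances. Now let $n$ tend to infinity.

The third statement is the case $s = 3$ of Theorem~\ref{main}, since then $2^n = (\log_3 q)^{\log_3 2}$.
\end{proof}

\begin{remark}
A cubic lift preserves the ratio $|\cS|/r$, so each step divides the excess of the exponent over $d/2$ by $3$. For this reason the construction does not give sets of $q^{d/2+\epsilon}$ points with $o(q)$ distances for a fixed $\epsilon > 0$. It does show that if $q^{d/2+\epsilon}$ points always determine at least $c(\epsilon)q$ distances, then $c(\epsilon) \le (3\epsilon)^{\log_3 2}$.
\end{remark}

\begin{prob}
For $d$ even, decide whether $\tau(d,c) \to d/2$ as $c \to 0$ and, if so, determine the order of magnitude of $\tau(d,c) - d/2$.
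\end{prob}

\end{document}
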